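\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=2.2cm, bottom=2.2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ter}[thm]{Terminology}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RCF}{RCF}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\K}{\Bbbk}
\newcommand{\mdl}[1]{\mathcal{#1}}
\newcommand{\LT}{$\mathcal{L}_T$}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\fun}{\longrightarrow}
\newcommand{\efun}{\longmapsto}

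\begin{document}

\title[Triangulation in $T$-convex valued fields]{Triangulation and Hardt triviality in $T$-convex valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every set definable in a $T$-convex valued field can be triangulated: an $o$-minimal homeomorphism carries it onto a subset of a finite simplicial complex that is described solely by comparing the valuations of the barycentric coordinates. No growth condition is imposed on $T$ and no new parameters are used. It follows that Hardt's triviality theorem holds in these valued fields, so that a definable family has only finitely many topological types. The theorem also has consequences within $o$-minimal geometry. It resolves the discontinuities of definable functions, and it classifies monotone families up to interlacing, in every dimension, by the lex-monotone Boolean functions, as predicted by Basu, Gabrielov, and Vorobjov.
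\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a complete $o$-minimal \LT-theory $T$ that contains the theory $\RCF$ of real closed fields, and a model $\mdl R$ of $T$. For a finite abstract simplicial complex $K$, let $|K|$ be the set of families $t = (t_a)_a$ of nonnegative elements of $\mdl R$, indexed by the vertices of $K$, whose sum is $1$ and whose support is a simplex of $K$. The points with support $\sigma$ form the open simplex $\sigma^\circ$. A \emph{triangulation} of a set $X$ is a homeomorphism $h : |K| \fun X$ that is definable in $\mdl R$. Most of $o$-minimal topology rests on the following result.

\begin{thm}[{\cite[Chapter~8, (2.9)]{Dries:book}}]\label{classical}
Let $X \sub \mdl R^n$ be closed, bounded, and \LT-definable, and let $A_1, \ldots, A_r \sub X$ be \LT-definable. Then $X$ has a triangulation $h$ such that each $h^{-1}(A_i)$ is a union of open simplices.
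\end{thm}

Now let $\OO$ be a \emph{$T$-convex} subring of $\mdl R$ in the sense of \cite{DriesLew}, that is, a proper convex subring closed under the continuous functions $\mdl R \fun \mdl R$ that are definable without parameters. Its maximal ideal is $\MM$ and its residue map is $\res : \OO \fun \K$. For $T = \RCF$, the pair $(\mdl R, \OO)$ is just a real closed valued field. We say ``definable'' for sets definable in $(\mdl R, \OO)$ and ``\LT-definable'' for those definable in $\mdl R$.

A typical definable set is the nonarchimedean Milnor fiber $\MM^n \cap g^{-1}(c)$, to which Fichou and Shiota \cite{FichouShiota} attach homology groups built from semialgebraic simplices. Yin \cite{Yin} asks for such a theory for all definable sets. As a step towards it, he shows that these sets can be approximated by $o$-minimal ones if $T$ is power-bounded and has a suitable tower of power-bounded extensions. Our question concerns the definable sets themselves: do they satisfy an analogue of Theorem~\ref{classical}?

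Since $\MM$ is not \LT-definable, the open simplices have to be cut into smaller pieces. A first guess is to sort the points of $\sigma^\circ$ according to which of their coordinates lie in $\MM$. This is not enough. Near any given point, a union of such pieces agrees with a union of open simplices, whereas the set $\{(x, z) \in (0,1)^2 : z/x \in \MM\}$ is not \LT-definable in any neighborhood of the origin. So we must at least record which \emph{ratios} of coordinates lie in $\MM$.

\begin{defn}[Flag cell]\label{def:flag}
Let $\sigma_0 \subsetneq \cdots \subsetneq \sigma_p$ be a chain of nonempty simplices of $K$. Its \emph{flag cell} is the set of $t \in \sigma_p^\circ$ such that, for all $a, b \in \sigma_p$, we have $t_a / t_b \in \MM$ if and only if some $\sigma_i$ contains $b$ but not $a$.
\end{defn}

In other words, a flag cell is specified by ordering the valuations of the barycentric coordinates. The flag cells form a finite partition of $|K|$. There are three in an open edge and thirteen in an open triangle. Our main theorem says that nothing more is ever needed.

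\begin{thm}\label{main}
Let $X \sub \mdl R^n$ be closed, bounded, and \LT-definable, and let $A_1, \ldots, A_r \sub X$ be definable in $(\mdl R, \OO)$. Then $X$ has a triangulation $h$ such that each $h^{-1}(A_i)$ is a union of flag cells. It can be defined over the same parameters as the given sets.
\end{thm}

The map $h$ is definable in $\mdl R$ alone, and $T$ may be exponential. Unbounded sets are covered by identifying $\mdl R^n$ with $(0,1)^n$. Since the description of a flag cell involves neither parameters nor exponents, we obtain the analogue of Hardt's theorem \cite{Hardt}.

\begin{thm}\label{hardt}
Let $X \sub \mdl R^n$ be \LT-definable and $A_1, \ldots, A_r \sub \mdl R^m \times X$ definable. There is a finite partition of $\mdl R^m$ into definable sets $Y$, each contained in an \LT-definable set $Y'$, with the following property. For every $y_0 \in Y$, there is a homeomorphism of $Y' \times X$ onto itself, \LT-definable over $y_0$ and commuting with the projection to $Y'$, that carries $Y \times (A_i)_{y_0}$ onto $A_i \cap (Y \times X)$ for all $i$.
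\end{thm}

Hence a definable family has finitely many topological types, and a definable set is a cone near each point (Corollaries~\ref{types} and \ref{conic}). As far as we know, all of this is new even for real closed valued fields.

The closest earlier result is due to van den Dries and Ma\v{r}\'ikov\'a \cite{DriesMar}. They triangulate a closed \LT-definable subset of $\OO^n$ so as to induce a triangulation of its image in $\K^n$, under a hypothesis on $\OO$ weaker than $T$-convexity. Their theorem concerns conditions of the kind in our first guess. Valette \cite{Valette} describes sets in polynomially bounded structures up to bi-Lipschitz equivalence by means of powers of the distances to the faces of a complex. Darni\`ere \cite{Darniere} triangulates $p$-adic semialgebraic sets, with simplices cut out by linear inequalities between valuations. Over algebraically closed valued fields, Hrushovski and Loeser \cite{HL} prove that the stable completion of a definable set retracts onto a piecewise linear set, and that a family has finitely many homotopy types in this sense.

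We keep the classical induction on the last coordinate. The difficulty is that the fibers of a definable set are bounded by cuts, which must be moved into a standard position continuously over the base. In \cite[\S~4]{Yin}, cells are turned into boxes by bijections that change from one cell to the next, and this loses the topology. If $T$ is exponential then the cuts need not even be edges of valuative discs. We reparametrize the fibers by total variation, a continuous variant of the first step of the Yomdin--Gromov lemma \cite{Gromov}. After that, every cut is an edge of a coset of $\MM$, and it remains to choose points in these cosets continuously. The following example shows why this is possible. The fibers of
\[
\{(x_1, x_2, z) \in [0,1]^3 : x_1 z - x_2 \in \MM\}
\]
are centered at $x_2 / x_1$, which has no limit at the origin. But the center matters only modulo $\MM$ and only when $x_1 \notin \MM$. So the continuous function $x_2 / (x_1 + e)$, with $0 < e \in \MM$, serves equally well.

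Because no new parameters are needed, the main theorem can be recast as a statement about an arbitrary $o$-minimal expansion $\mdl R_0$ of a real closed field. Call $K$ \emph{ordered} if its vertices are totally ordered. The \emph{cubical coordinates} on the open simplex with vertices $a_0 < \cdots < a_d$ are
\[
y_i = x_i / x_{i-1} \quad (1 \leq i \leq d), \qquad \text{where } x_i = t_{a_i} + \cdots + t_{a_d}.
\]
They identify it with $(0,1)^d$. The closed cube $[0,1]^d$ is the result of blowing up a flag of faces of the closed simplex.

\begin{thm}\label{resol}
Let $X$ be closed and bounded and $f : X \fun \mdl R_0^m$ bounded, both definable in $\mdl R_0$; continuity of $f$ is not assumed. Then $X$ has an ordered triangulation $h$ such that, on each open $d$-simplex, $f \circ h$ extends continuously to $[0,1]^d$ as a function of the cubical coordinates. The zero set of each coordinate of the extension is a union of faces of the form $\{y : y_j = 0 \text{ for all } j \in J\}$.
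\end{thm}

A \emph{monotone family} is a definable family $(S_\delta)_{0 < \delta \leq \delta_0}$ with $S_\delta \sub S_\eta$ whenever $\eta < \delta$. Two such families are \emph{interlaced} if each member of either one is contained in some member of the other. The \emph{model functions} on $(0,1)^d$ are the constants $0$, $1$ and the functions
\[
y_1 \star_1 (y_2 \star_2 ( \cdots \star_{e-1} y_e)), \qquad 1 \leq e \leq d, \quad \star_i \in \{\min, \max\}.
\]
There are $2^d + 1$ of them. On $\{0,1\}^d$ these formulas give exactly the Boolean functions that increase in the lexicographic order.

\begin{thm}\label{monotone}
Given finitely many monotone families of subsets of a closed and bounded set $X$, all definable in $\mdl R_0$, there is an ordered triangulation of $X$ such that, on each open simplex, each of the families is interlaced with $(\{\mu \geq \delta\})_\delta$ for some model function $\mu$.
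\end{thm}

Basu, Gabrielov, and Vorobjov \cite{BGV} conjecture that a monotone family of compact sets over the reals can be triangulated with models indexed by the lex-monotone Boolean functions, and they prove this in dimension at most $2$. Theorem~\ref{monotone} gives such a classification in all dimensions, with interlacing as the equivalence relation. Their conjecture also asks that each $S_\delta$ meet each open simplex in a topologically regular cell. We do not prove that clause.

\section{Preliminaries}

After a definitional extension, $T$ is universal and eliminates quantifiers, so that all substructures of $\mdl R$ are elementary. We fix a substructure $\mdl S$. From now on, ``definable'' and ``\LT-definable'' allow parameters from $\mdl S$ only, unless we say otherwise. The case $\mdl S \sub \OO$ is permitted. The substructure generated by $\mdl S$ and a tuple $b$ is written $\mdl S\langle b \rangle$.

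Once the objects in Theorems~\ref{main} and \ref{hardt} have been produced, their required properties are first-order. So we may and do assume, until the end of \S~\ref{sec:hardt}, that $(\mdl R, \OO)$ is sufficiently saturated. We write $I = [0,1] \sub \mdl R$, and $\MM^+$ for the positive part of $\MM$.

\begin{thm}[\cite{DriesLew, Dries:tcon}]\label{facts}
The following hold in every $T$-convex valued field.
\begin{enumerate}[leftmargin=*]
  \item The theory of $T$-convex valued fields eliminates quantifiers. In particular, if a substructure $\mdl R'$ of $\mdl R$ is not contained in $\OO$ then $(\mdl R', \OO \cap \mdl R') \preccurlyeq (\mdl R, \OO)$.
  \item Every substructure contained in $\OO$ extends to a substructure $\mdl R'$ with $\OO = \mdl R' \oplus \MM$. The bijection $\res : \mdl R' \fun \K$ makes $\K$ a model of $T$, independently of the choice of $\mdl R'$.
  \item A subset of $\K^n$ that is definable with parameters in $(\mdl R, \OO)$ is definable with parameters in the $T$-model $\K$.
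\end{enumerate}
\end{thm}

The first two items are in \cite[\S\S~2--3]{DriesLew} and the third is \cite[Theorem~A]{Dries:tcon}.

\begin{rem}\label{stpart}
Let $\mdl R'$ be as in (2) and let $\st : \OO \fun \mdl R'$ be the projection. If $g$ is \LT-definable over $\mdl R'$, is defined at $a \in \OO^n$ and at $\st(a)$, and is continuous at $\st(a)$, then $\st(g(a)) = g(\st(a))$. This is the definition of continuity, transferred from $\mdl R'$ to $\mdl R$.

Applying this to distance functions, we see that a closed set $D$, \LT-definable without parameters, is interpreted in $\K$ as $\res(D \cap \OO^n)$. Every set that is \LT-definable without parameters is a Boolean combination of such sets. So the \LT-structure of $\K$ is defined by the same formulas in all $T$-convex valued fields.
\end{rem}

\begin{ter}[Pattern]
The \emph{pattern} of $w \in I^m$ is the set $\{i : w_i \in \MM\}$. A map $f$ with values in $I^m$ \emph{describes} a subset $A$ of its domain if the pattern of $f(x)$ determines whether $x \in A$.
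\end{ter}

\begin{lem}\label{describe}
Any finitely many definable subsets of $\mdl R^n$ are described by a single \LT-definable map $\mdl R^n \fun I^m$.
\end{lem}
\begin{proof}
By quantifier elimination, they are Boolean combinations of \LT-definable sets and of sets $g^{-1}(\OO)$ with $g$ an \LT-definable function. The former are described by their characteristic functions and the latter by $1/(1 + |g|)$.
\end{proof}

\begin{rem}\label{tools}
Besides cell decomposition and Theorem~\ref{classical}, we use the following facts from \cite{Dries:book}, in which everything is \LT-definable.
\begin{enumerate}[leftmargin=*]
  \item Continuous images of closed bounded sets are closed and bounded. A map with closed bounded graph is continuous. The maximum of a continuous function over a fixed closed bounded set is continuous in the remaining variables. These are standard consequences of Chapter~6, \S~1.
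  \item If a bounded map on $V \times W$ is continuous on each $\{b\} \times W$ then $V$ has a finite partition into sets $E$ such that its restriction to each $E \times W$ is continuous (Chapter~6, (2.4)).
  \item If $Z \sub \mdl R^n$ has dimension less than $n$ then there is a direction such that every line in this direction meets $Z$ in a finite set (Chapter~7, (4.2)).
  \item A continuous map into $I^m$, defined on a relatively closed subset of $V$, extends continuously to $V$ (Tietze extension; Chapter~8, (3.10)).
\end{enumerate}
\end{rem}

\begin{nota}[Reduction]\label{rho}
For $t \in |K|$ and $a, b$ in the support of $t$, put
\[
\rho_{ab}(t) = \res \Big( \frac{t_a}{t_a + t_b} \Big).
\]
The \emph{reduction} $\rho(t)$ is the family of all these elements. Through its index set, it also records the support of $t$. Note that $\rho_{ab}(t) = 0$ if and only if $t_a / t_b \in \MM$. So the flag cell of $t$ amounts to its support together with the set of vanishing entries of $\rho(t)$.
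\end{nota}

\begin{lem}\label{ratio}
Let $\sigma$ be a simplex of $K$.
\begin{enumerate}[leftmargin=*]
  \item Let $\ell$, $\ell'$ be linear forms in $(t_a)_{a \in \sigma}$ with nonnegative rational coefficients, not both zero. For $t \in \sigma^\circ$, the residue of $\ell / (\ell + \ell')$ at $t$ is determined by $\rho(t)$, and whether it vanishes is determined by the flag cell of $t$.
  \item Let $\lambda$ be an affine map from the closure of $\sigma^\circ$ to a closed simplex of another complex, taking vertices to rational points. For $t \in \sigma^\circ$, the reduction of $\lambda(t)$ is determined by that of $t$, and the flag cell of $\lambda(t)$ by that of $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a flag cell in $\sigma^\circ$. Among the vertices occurring in $\ell + \ell'$ there is one, $b$, such that $t_a / t_b \in \OO$ on this cell for every occurring vertex $a$. Then $\res(t_a / t_b) = \rho_{ab} / (1 - \rho_{ab})$. Divide $\ell$ and $\ell + \ell'$ by $t_b$. The residues of the quotients are nonnegative rational combinations of these elements, and the second residue is positive. The first vanishes exactly when $\rho_{ab} = 0$ for all $a$ occurring in $\ell$. This proves (1). Each coordinate of $\lambda$ is a linear form with nonnegative rational coefficients, hence is identically zero or everywhere positive on $\sigma^\circ$. So (2) follows from (1).
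\end{proof}

\begin{lem}\label{subcomplex}
An \LT-definable union of flag cells is a union of open simplices.
\end{lem}
\begin{proof}
The reduction is locally constant on each open simplex. So the set in question meets each open simplex in a relatively clopen \LT-definable subset, and open simplices are definably connected in $\mdl R$.
\end{proof}

\section{Straightening a definable set along the last coordinate}

In this section $B = I^{n-1}$ and $V$ denotes a subset of $B$. All sets and maps in the statements are \LT-definable. For a map $g$ on $V \times I$, we write $g_b = g(b, \cdot)$.

\begin{ter}[Stack]\label{stack}
A \emph{stack} over $V$ is a sequence $0 = \xi_0 \leq \cdots \leq \xi_N = 1$ of continuous functions on $V$. Finitely many continuous functions $V \fun I$ \emph{generate} a stack, obtained by adding $0$ and $1$ and sorting the values at each point.

A \emph{band} of the stack is a pair $\alpha \leq \beta$ of consecutive members. Its \emph{base} is the relatively open set $U = \{\alpha < \beta\}$. The \emph{rescaling} to this band of a map $f$ on $V \times (0,1)$ is the map
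\[
(b, s) \efun f\big(b, \alpha(b) + s(\beta(b) - \alpha(b))\big)
\]
on $U \times (0,1)$. The stack \emph{resolves} $f$ if, for every band, the rescaling extends continuously to $U \times I$.
\end{ter}

\begin{rem}\label{squeeze}
If $p : U \times I \fun I$ is continuous then $\alpha + p \cdot (\beta - \alpha)$, extended by $\alpha$ over $V \mi U$, is continuous on $V \times I$, since it is squeezed between $\alpha$ and $\beta$. In particular, a stack over $U$ can be inserted into the band, and the result is again a stack over $V$.
\end{rem}

\begin{lem}\label{collar}
Let $E$ be closed in $V$, and let $f : V \times I \fun I^m$ have continuous restrictions to $V \times (0,1]$ and to $E \times I$. Then there is a continuous $\eta : V \fun I$ with zero set $E$ such that the restriction of $f$ to $\{(b, s) : s \geq \eta(b)\}$ is continuous.
\end{lem}
\begin{proof}
If $E$ is empty, take $\eta = 1$. Otherwise let $d(b) = \dist(b, E)$, and let $F : V \times I \fun I^m$ be a continuous map that agrees with $f$ on $E \times I$. Put
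\[
\mu(b) = \sup \{ s \in I : |f(b,s) - F(b,s)| \geq s \}.
\]
For $0 < s_0 \leq 1$, the maximum of $|f_b - F_b|$ on $[s_0, 1]$ is continuous in $b$ and vanishes on $E$, so $\mu \leq s_0$ near $E$. Thus $\mu$ tends to $0$ at every point of $E$. For $b \notin E$, put
\[
\nu(b) = \sup_{b' \in V} \big( \mu(b') - |b - b'| / d(b) \big).
\]
Since $V$ is bounded, $\nu$ is locally Lipschitz on $V \mi E$. Since $0 \leq \mu \leq 1$, we have
\[
\mu(b) \leq \nu(b) \leq \sup \{ \mu(b') : |b - b'| \leq d(b) \},
\]
so $\nu$ also tends to $0$ at every point of $E$. Let $\eta = \min(1, d + \nu)$ on $V \mi E$ and $\eta = 0$ on $E$. This is a continuous function with zero set $E$.

Continuity of the restriction of $f$ is in question only at the points $(b_0, 0)$ with $b_0 \in E$. Let $s \geq \eta(b)$, with $b$ so close to $b_0$ that $\eta(b) < 1$. Then $b \in E$ or $s > \mu(b)$, and in both cases $|f(b,s) - F(b,s)| \leq s$. The lemma follows from the continuity of $F$.
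\end{proof}

\begin{lem}\label{resolve}
Let $Z \sub B \times I$ be closed, with finite fibers over $B$, and let $f : B \times I \fun I^m$ be continuous outside $Z$. Then $f$ is resolved by a stack over $B$ whose graphs cover $Z$.
\end{lem}
\begin{proof}
We first cover $Z$, as in the classical proof of Theorem~\ref{classical}. Identify $B$ with a complex in such a way that $Z$ is a finite union of graphs of continuous functions on open simplices. Suppose that one of these functions has two limit values at a boundary point of its simplex. As the simplex is convex, all intermediate values are limit values too, which contradicts the finiteness of the fibers of $Z$. So each function extends continuously to the closed simplex, and then to $B$. Take the stack generated by the extensions and insert $(\alpha + \beta)/2$ into each of its bands.

Now the rescaling of $f$ to any band, with base $V$ say, extends continuously to $V \times (0,1]$ or to $V \times [0,1)$. By symmetry and Remark~\ref{squeeze}, it suffices to resolve a continuous map $g : V \times (0,1] \fun I^m$ by a stack over $V$.

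Put $g(b, 0) = \lim_{s \to 0} g(b,s)$. By Remark~\ref{tools}(2), there is a triangulation of $B$ such that $V$ is a union of open simplices $C$ and each restriction of $g$ to $C \times I$ is continuous. Let $D_i$ be the part of $V$ in the $i$-skeleton, so that $D_{-1} = \emptyset$ and $D_{n-1} = V$. The set $D_i \mi D_{i-1}$ is closed in $V \mi D_{i-1}$, and the open simplices that compose it are relatively open in it. So Lemma~\ref{collar} applies. It yields a continuous $\eta_i : V \mi D_{i-1} \fun I$ with zero set $D_i \mi D_{i-1}$ such that the restriction of $g$ to $\{s \geq \eta_i(b)\}$ is continuous. Define $\zeta_{-1} = 1$ and
\[
\zeta_i = \min(\zeta_{i-1}, \eta_i) \text{ on } V \mi D_{i-1}, \qquad \zeta_i = 0 \text{ on } D_{i-1}.
\]
By induction, $\zeta_i$ vanishes on $D_i$ and is continuous; at the points of $D_{i-1}$ this is because $0 \leq \zeta_i \leq \zeta_{i-1}$. So $0 = \zeta_{n-1} \leq \cdots \leq \zeta_{-1} = 1$ is a stack. Wherever $\zeta_i < \zeta_{i-1}$ we have $\zeta_i = \eta_i$. Hence this stack resolves $g$.
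\end{proof}

\begin{ter}
A map $g : V \times I \fun I^m$ is \emph{slow} if the maps $g_b$ have a common Lipschitz constant in $\mathbb N$. No continuity in $b$ is required. Each $g_b$ then induces a map $\bar g_b : \res(I) \fun \K^m$, its $\res$-contraction in the language of \cite{Yin}.

A finite tuple $c$ from $I$ \emph{marks} $g_b$ if each coordinate of $\bar g_b$ vanishes identically or nowhere on every open subinterval of $(0,1) \sub \K$ that contains no entry of $\res(c)$. This depends only on $\bar g_b$, and it remains true when $c$ is enlarged.
\end{ter}

\begin{lem}\label{variation}
Let $f : V \times I \fun I^m$ be continuous. There is a continuous $p : V \times I \fun I$, with each $p_b$ an increasing bijection, such that $(b, s) \efun f(b, p(b,s))$ is slow.
\end{lem}
\begin{proof}
Choose $k \in \mathbb N$ such that, for all $b$ and $i$, the interval $I$ splits into at most $k$ intervals on which $f_i(b, \cdot)$ is monotone. Then the total variation of $f_i(b, \cdot)$ on $[0, z]$ is
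\[
w_i(b, z) = \max_{0 \leq u_0 \leq \cdots \leq u_k \leq 1} \; \sum_{l=1}^{k} |f_i(b, z u_l) - f_i(b, z u_{l-1})|.
\]
This formula shows that $w_i$ is continuous and at most $k$. Let $w(b, z) = z + \sum_i w_i(b,z)$ and $q(b,z) = w(b,z) / w(b,1)$. Each $q_b$ is an increasing bijection of $I$, and
\[
|f_i(b,z) - f_i(b,z')| \leq |w(b,z) - w(b,z')| \leq (1 + mk) |q(b,z) - q(b,z')|.
\]
Take $p_b = q_b^{-1}$. For fixed $z$, the condition $p(b,s) < z$ is equivalent to the open condition $s < q(b,z)$, and likewise with $>$. So $p$ is continuous.
\end{proof}

\begin{lem}\label{code}
Let $g : V \times I \fun I^m$ be slow. There is a map $\theta : V \fun I^k$, for some $k$, such that, for all $b, b' \in V$,
\begin{enumerate}[leftmargin=*]
  \item $\theta(b)$ marks $g_b$,
  \item if $\res(\theta(b)) = \res(\theta(b'))$ then $\bar g_b = \bar g_{b'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $b \in V$ and let $\K_b = \res(\OO \cap \mdl S\langle b \rangle)$. We claim that $\K_b$ is an elementary substructure of the $T$-model $\K$ and that $\bar g_b$ is definable in this $T$-model over $\K_b$.

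If $\mdl S\langle b \rangle \nsubseteq \OO$ then it is an elementary substructure of the valued field. We apply Theorem~\ref{facts}(3) there and transfer the result to $(\mdl R, \OO)$, using Remark~\ref{stpart}. If $\mdl S\langle b \rangle \sub \OO$ then we extend it to $\mdl R'$ as in Theorem~\ref{facts}(2). The isomorphism $\res : \mdl R' \fun \K$ takes $\mdl S\langle b \rangle$ to $\K_b$ and the restriction of $g_b$ to $\bar g_b$. This proves the claim.

Every element of $\K_b$ is interdefinable with one in $[0,1]$, and the boundary points of the zero sets of the coordinates of $\bar g_b$ belong to $\K_b$. Hence there are a tuple $c$ from $I \cap \mdl S\langle b \rangle$ and an \LT-formula $\psi$ such that
\begin{equation}\label{coded}
c \text{ marks } g_b, \text{ and } \psi \text{ with parameters } \res(c) \text{ defines } \bar g_b \text{ in } \K.
\end{equation}
Write $c = \kappa(b)$, where $\kappa$ is an \LT-definable map from $V$ into a power of $I$. Let $W$ be the set of $b' \in V$ such that (\ref{coded}) holds with $b'$, $\kappa(b')$ in place of $b$, $c$. It is definable and contains $b$.

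By saturation, finitely many such sets $W$ cover $V$. Let $\theta$ list the corresponding maps $\kappa$, together with a map that describes these sets $W$ (Lemma~\ref{describe}). Then (1) is clear. If $\res(\theta(b)) = \res(\theta(b'))$ then $b$, $b'$ lie in a common $W$, and $\bar g_b$, $\bar g_{b'}$ are defined by the same formula with the same parameters.
\end{proof}

The map $\theta$ need not be continuous. The next lemma repairs this at the cost of a small error.

\begin{lem}\label{select}
Let $g : V \times I \fun I^m$ and $\epsilon : V \fun (0, +\infty)$ be continuous, and let $\theta : V \fun I^k$ be any map. There are finitely many continuous maps $\theta^j : V \fun I^k$ such that, for each $b \in V$, there are $j$ and $b' \in V$ with
\[
\theta^j(b) = \theta(b') \quad \text{and} \quad \max_{I} |g_b - g_{b'}| < \epsilon(b).
\]
\end{lem}
\begin{proof}
Identify $B$ with a complex in such a way that $V$ is a union of open simplices on each of which $\theta$ is continuous. Let $C$ be one of them, $c$ its barycenter, and $Y$ its closure in $V$. For $b \in Y$ and $u \in I$, put $b_u = (1-u)b + uc$; this point lies in $C$ if $u > 0$. The set
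\[
F = \{ (b, u) \in Y \times I : u = 1 \text{ or } \max_I |g_b - g_{b_u}| \geq \epsilon(b) \}
\]
is closed in $Y \times I$ and disjoint from $Y \times \{0\}$. So $u(b) = \frac12 \dist((b, 0), F)$ is continuous, takes values in $(0, \frac12]$, and satisfies $(b, u(b)) \notin F$. The map $b \efun \theta(b_{u(b)})$ is continuous on $Y$ and has the required property there. Extend it continuously to $V$, and do this for every $C$.
\end{proof}

\begin{thm}[Straightening]\label{straight}
Let $Z \sub B \times I$ be closed, with finite fibers over $B$. Let $f : B \times I \fun I^m$ be such that, on the complement of $Z$, the map $f$ is continuous and the zero set of each of its coordinates is open. Then there are continuous functions $\phi_1, \ldots, \phi_N : B \times I \fun I$ such that, with $G_j(b,s) = f(b, \phi_j(b,s))$, the following hold for all $b \in B$ and all $j$.
\begin{enumerate}[leftmargin=*]
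  \item The function $\phi_j(b, \cdot)$ is constant or strictly increasing. Moreover $\phi_1(b, 0) = 0$, $\phi_N(b, 1) = 1$, and $\phi_j(b, 1) = \phi_{j+1}(b, 0)$ if $j < N$.
  \item The map $G_j(b, \cdot)$ is Lipschitz on $(0,1)$, with a constant in $\mathbb N$ that does not depend on $b$.
  \item The pattern of $G_j(b, s)$ is the same for all $s$ with $0 < \res(s) < 1$.
\end{enumerate}
\end{thm}
\begin{proof}
Take a stack as in Lemma~\ref{resolve}. For each band $\alpha \leq \beta$ we construct such a sequence of functions, running from $\alpha$ to $\beta$. The theorem follows by concatenating these sequences.

Let $V$ be the base of the band and $\tilde f : V \times I \fun I^m$ the continuous extension of the rescaling of $f$. Let $p$ be given by Lemma~\ref{variation}, so that $g(b,s) = \tilde f(b, p(b,s))$ is continuous and slow. The open segment between $\alpha(b)$ and $\beta(b)$ misses $Z$ and is definably connected. Therefore, for $b \in V$,
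\begin{equation}\label{allornone}
\text{each coordinate of } g_b \text{ vanishes identically or nowhere on } (0,1).
\end{equation}

If $\mdl S \nsubseteq \OO$, choose $e \in \mdl S \cap \MM^+$; otherwise let $e = 1$. Take $\theta$ from Lemma~\ref{code} and apply Lemma~\ref{select} with $\epsilon = e \cdot (\beta - \alpha)$. Let $0 = \eta_0 \leq \cdots \leq \eta_M = 1$ be the stack over $V$ generated by the coordinates of the resulting maps $\theta^j$. We claim that $(\eta_l(b))_l$ marks $g_b$ for every $b \in V$.

\textbf{Case (1)}: $\epsilon(b) \in \MM$. For $j$ and $b'$ as in Lemma~\ref{select}, we have $\bar g_b = \bar g_{b'}$. So $\theta^j(b) = \theta(b')$ marks $g_b$.

\textbf{Case (2)}: $\epsilon(b) \notin \MM$. Then $\mdl S \sub \OO$ and $\beta(b) - \alpha(b) \notin \MM$. Extend $\mdl S$ to $\mdl R'$ as in Theorem~\ref{facts}(2) and put $b_0 = \st(b) \in B$. By Remark~\ref{stpart}, $\beta(b_0) - \alpha(b_0) > 0$, that is, $b_0 \in V$. By the same remark, $\st(g(b,s)) = g(b_0, \st(s))$ for all $s \in I$. So (\ref{allornone}), applied to $b_0$, shows that even the empty tuple marks $g_b$.

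This proves the claim. For $1 \leq l \leq M$, put $u_l(b,s) = (1-s)\eta_{l-1}(b) + s\eta_l(b)$ and
\[
\phi_l(b, s) = \alpha(b) + p(b, u_l(b,s)) \cdot (\beta(b) - \alpha(b)) \quad \text{for } b \in V,
\]
and let $\phi_l(b,s) = \alpha(b)$ for $b \notin V$. These functions are continuous by Remark~\ref{squeeze}, and they satisfy (1) with $\alpha$, $\beta$ in place of $0$, $1$.

If $\phi_l(b, \cdot)$ is constant then (2) and (3) are trivial. Otherwise $b \in V$, $\eta_{l-1}(b) < \eta_l(b)$, and $G_l(b,s) = g(b, u_l(b,s))$ for $0 < s < 1$. This gives (2). If $\eta_{l-1}(b)$ and $\eta_l(b)$ have the same residue then $\res(G_l(b,s))$ is constant on $(0,1)$. If they do not, and $0 < \res(s) < 1$, then $\res(u_l(b,s))$ lies strictly between these two consecutive residues. In either case (3) holds, in the second by the claim.
\end{proof}

\section{Proof of the main theorem}

We prove a stronger form of Theorem~\ref{main}, which also controls the residues of functions.

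\begin{thm}\label{main:strong}
Let $X \sub \mdl R^n$ be closed, bounded, and \LT-definable. Let $A_1, \ldots, A_r \sub X$ be definable and $f : X \fun I^m$ be \LT-definable. Then there is an \LT-definable triangulation $h : |K| \fun X$ such that
\begin{enumerate}[leftmargin=*]
  \item each $h^{-1}(A_i)$ is a union of flag cells,
  \item $\res(f(h(t)))$ is determined by $\rho(t)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. The inductive step has four stages.

\textbf{Stage (1)}: We reduce to the situation of Theorem~\ref{straight}. Extend $f$ by $0$ to $\mdl R^n$. Adding coordinates to $f$, we may assume that it describes $X$ and all the $A_i$. Next, add the characteristic functions of the zero sets of all its coordinates. Let $Z$ be the closure of the set of points at which $f$ is discontinuous. Then $\dim Z < n$ and, on the complement of $Z$, the zero set of each coordinate of $f$ is open. By Remark~\ref{tools}(3), after an affine change of coordinates over $\mdl S$, the lines parallel to the last axis meet $Z$ in finite sets and $X \sub I^n = B \times I$.

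It suffices to find a triangulation $h$ of $I^n$ such that (2) holds and the pattern of $f \circ h$ is constant on each flag cell. Indeed, $h^{-1}(X)$ is then a closed \LT-definable union of flag cells. By Lemma~\ref{subcomplex} it is a subcomplex, to which we can restrict $h$.

\textbf{Stage (2)}: We triangulate the base. Let $\phi_j$ and $G_j$, $1 \leq j \leq N$, be given by Theorem~\ref{straight}. Divide $I$ into the five \emph{parts}
\[
\{0\}, \qquad \MM^+, \qquad \{s \in I : 0 < \res(s) < 1\}, \qquad 1 - \MM^+, \qquad \{1\}.
\]
By (2) and (3) of that theorem, the pattern of $G_j(b, \cdot)$ is constant on each part. Let $D_j$ be the closed \LT-definable set of $b \in B$ with $\phi_j(b, 0) = \phi_j(b, 1)$. Let $\mdl P$ be the finite definable partition of $B$ that records the $5N$ patterns attached to $b$ and the sets $D_j$ to which $b$ belongs.

The restriction of $G_j$ to $B \times (0,1)$ extends, by taking limits in each fiber, to a slow map on $B \times I$. Apply Lemma~\ref{code} to each of these $N$ slow maps. Let $f'$ be the map on $B$ that lists the resulting maps $\theta$ and all the maps $G_j(\cdot, 0)$, $G_j(\cdot, 1)$. Then, for each $j$,
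\begin{enumerate}[label=(\alph*), leftmargin=*]
  \item the pattern of $G_j(b,s)$ is determined by the member of $\mdl P$ containing $b$ and the part containing $s$,
  \item $\res(G_j(b,s))$ is determined by $\res(f'(b))$, $\res(s)$, and the part containing $s$.
\end{enumerate}

By the inductive hypothesis, there is a triangulation $h' : |K'| \fun B$ that satisfies the theorem for the members of $\mdl P$ and the map $f'$. By Lemma~\ref{subcomplex}, each $h'^{-1}(D_j)$ is a subcomplex. By Lemma~\ref{ratio}(2), we may replace $K'$ with its barycentric subdivision. Then each of these subcomplexes is full, that is, it contains every simplex whose vertices it contains.

\textbf{Stage (3)}: We build a polyhedron over $|K'|$. For $t \in |K'|$, let $\ell_j(t)$ be the sum of the $t_a$ over the vertices $a$ outside $h'^{-1}(D_j)$. By fullness,
\begin{equation}\label{degenerate}
\ell_j(t) = 0 \quad \text{if and only if} \quad h'(t) \in D_j.
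\end{equation}
Put $\lambda_0 = 0$, $\lambda_j = \ell_1 + \cdots + \ell_j$, and
\[
P = \{ (t, z) \in |K'| \times \mdl R : 0 \leq z \leq \lambda_N(t) \}.
\]
Define continuous surjections $\Lambda : |K'| \times [0, N] \fun P$ and $\Phi : |K'| \times [0,N] \fun B \times I$ by
\[
\Lambda(t, j - 1 + s) = \big(t, \lambda_{j-1}(t) + s \ell_j(t)\big), \qquad \Phi(t, j - 1 + s) = \big(h'(t), \phi_j(h'(t), s)\big),
\]
where $1 \leq j \leq N$ and $s \in I$. Neither map identifies points with different $t$. By (\ref{degenerate}) and Theorem~\ref{straight}(1), each of them identifies $(t, u)$ with $(t, u')$, where $u < u'$, exactly when $h'(t) \in D_j$ for all $j$ such that $(j-1, j)$ meets $(u, u')$. So there is an \LT-definable bijection $h : P \fun I^n$ with $h \circ \Lambda = \Phi$. Its graph is the image of $(\Lambda, \Phi)$, which is closed and bounded. Hence $h$ is a homeomorphism.

The set $P$ is the union of the convex polytopes
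\[
P_{\sigma j} = \{ (t,z) : t \in \overline{\sigma^\circ}, \ \lambda_{j-1}(t) \leq z \leq \lambda_j(t) \}, \qquad \sigma \in K', \quad 1 \leq j \leq N,
\]
all of which are defined over $\mathbb Q$. Cut $P$ by all the hyperplanes that occur in their definitions and take the barycentric subdivision. This identifies $P$ with $|K|$ for a complex $K$, affinely on each simplex, in such a way that the vertices are rational points and every closed simplex lies in some $P_{\sigma j}$.

\textbf{Stage (4)}: We check that $h : |K| \fun I^n$ is as required. Fix an open simplex $\tau^\circ$ of $K$ whose closure lies in $P_{\sigma j}$, and let $w = (t, z)$ range over $\tau^\circ$. The functions
\[
\ell = z - \lambda_{j-1}(t) \quad \text{and} \quad \ell' = \lambda_j(t) - z
\]
are affine and take nonnegative rational values at the vertices of $\tau$. So they are linear forms in the barycentric coordinates of $w$, with nonnegative rational coefficients. Put $s = \ell / (\ell + \ell')$, or $s = 0$ if both forms are zero. In either case $w = \Lambda(t, j - 1 + s)$, and hence
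\[
f(h(w)) = G_j(h'(t), s).
\]

By Lemma~\ref{ratio}(2), the flag cell of $w$ determines that of $t$, and hence the member of $\mdl P$ containing $h'(t)$. Each of the conditions $s = 0$, $s = 1$ holds everywhere or nowhere on $\tau^\circ$. So, by Lemma~\ref{ratio}(1) applied to $s$ and $1 - s$, the flag cell of $w$ also determines the part containing $s$. By (a), it determines the pattern of $f(h(w))$.

In the same way, $\rho(w)$ determines $\rho(t)$ and hence $\res(f'(h'(t)))$. It also determines $\res(s)$ and the part containing $s$. By (b), it determines $\res(f(h(w)))$.
\end{proof}

\section{Trivializing definable families}\label{sec:hardt}

\begin{proof}[Proof of Theorem~\ref{hardt}]
Identifying $\mdl R^n$ with $(0,1)^n$, we may assume that $X \sub I^n$. Let $y \in \mdl R^m$. By Theorem~\ref{main:strong}, applied over $\mdl S\langle y \rangle$, there is a triangulation $h_y : |K| \fun I^n$ such that $F_0 = h_y^{-1}(X)$ and the sets $F_i = h_y^{-1}((A_i)_y)$ are unions of flag cells. All these sets are definable without parameters, and $F_0$ is \LT-definable without parameters by Lemma~\ref{subcomplex}.

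The map $h_y$ is the member indexed by $y$ of an \LT-definable family $(h_{y'})_{y' \in Y'}$. Shrinking the \LT-definable set $Y' \ni y$, we may assume that every $h_{y'}$ is a homeomorphism $|K| \fun I^n$ taking $F_0$ onto $X$. The set
\[
Y = \{ y' \in Y' : h_{y'}(F_i) = (A_i)_{y'} \text{ for } 1 \leq i \leq r \}
\]
is definable and contains $y$. By saturation, finitely many such sets $Y$ cover $\mdl R^m$, and we shrink them to be disjoint.

By Remark~\ref{tools}(2), after partitioning each $Y'$ and the corresponding $Y$, the maps $(y', t) \efun h_{y'}(t)$ and $(y', x) \efun h_{y'}^{-1}(x)$ are continuous on $Y' \times |K|$ and $Y' \times I^n$. For $y_0 \in Y$, the required homeomorphism is $(y', x) \efun (y', h_{y'}(h_{y_0}^{-1}(x)))$.
\end{proof}

In the rest of this section arbitrary parameters are allowed. Two definable sets have the same \emph{topological type} if one is carried onto the other by an \LT-definable homeomorphism between \LT-definable sets that contain them.

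\begin{cor}\label{types}
The members of a definable family have finitely many topological types. There are only countably many topological types altogether, and each is represented by a set that is definable without parameters in the underlying real closed valued field.
\end{cor}
\begin{proof}
The first assertion follows from Theorem~\ref{hardt}. The others follow from Theorem~\ref{main}, since there are countably many finite complexes and each has finitely many flag cells.
\end{proof}

For example, the homology of a definable set formed with \LT-definable singular simplices, as in \cite{FichouShiota}, depends only on its topological type. So it takes finitely many values in any definable family.

\begin{cor}[Conic structure]\label{conic}
Let $A \sub \mdl R^n$ be definable. For all sufficiently small $r_0 > 0$, there is a norm-preserving \LT-definable homeomorphism of the ball $\{|x| \leq r_0\}$ onto itself that carries the punctured cone $\{ u x : 0 < u \leq 1, \ x \in A, \ |x| = r_0 \}$ onto $\{x \in A : 0 < |x| \leq r_0\}$.
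\end{cor}
\begin{proof}
Apply Theorem~\ref{hardt} to the unit sphere $X$ and the set $\{(r, x) \in \mdl R \times X : rx \in A\}$. The resulting partition of $\mdl R$ is described by an \LT-definable map into some $I^m$. This map has a limit as $r \to 0^+$, so its residue is constant for small $r > 0$. Hence, for small $r_0$, one member of the partition contains $(0, r_0]$. Let $(r, x) \efun (r, \Theta_r(x))$ be the trivialization with base point $r_0$. Then $rx \efun r\Theta_r(x)$, extended by $0 \efun 0$, is as required.
\end{proof}

\section{Resolving $o$-minimal functions and monotone families}

We order the vertices of a barycentric subdivision so that the barycenters of simplices of lower dimension come first.

\begin{lem}\label{cubical}
Let $t \in |K|$ range over an open simplex of the barycentric subdivision of $K$, with cubical coordinates $y$. Then the reduction of $t$ with respect to $K$ is determined by $\res(y)$, and the flag cell of $t$ by the pattern of $y$.
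\end{lem}
\begin{proof}
The vertices of the open simplex are the barycenters of a chain $\sigma_0 \subsetneq \cdots \subsetneq \sigma_d$. The weight of the $l$th one in $t$ is $y_1 \cdots y_l (1 - y_{l+1})$, where $y_{d+1} = 0$. So the support of $t$ is $\sigma_d$ and, if $\sigma_i$ is the first member of the chain that contains $a$, then
\[
t_a = y_1 \cdots y_i \, w_i(y), \qquad w_i(y) = \sum_{l = i}^{d} \frac{y_{i+1} \cdots y_l (1 - y_{l+1})}{\# \sigma_l}.
\]
The numerators in this sum add up to $1$. So $w_i$ is a polynomial over $\mathbb Q$ with values in $[1 / \#\sigma_d, 1]$. If $b$ first occurs in $\sigma_k$, with $k \leq i$, then $t_a / t_b = y_{k+1} \cdots y_i \, w_i(y) / w_k(y)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resol}]
Let $T$ be the theory of $\mdl R_0$, and let $\mdl R \succ \mdl R_0$ contain an element greater than $\mdl R_0$. The convex hull $\OO$ of $\mdl R_0$ is $T$-convex. Take $\mdl S = \mdl R_0$. Apply Theorem~\ref{main:strong} to the sets $f_i^{-1}(\MM)$ and to the map $f$, rescaled affinely over $\mdl R_0$ so as to take values in $I^m$. The resulting triangulation $h$ is defined over $\mdl R_0$. Pass to the barycentric subdivision, and let $F : (0,1)^d \fun \mdl R^m$ be $f \circ h$ written in the cubical coordinates of one of its open simplices.

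By Lemma~\ref{cubical}, $y - y' \in \MM^d$ implies $F(y) - F(y') \in \MM^m$. So, given a positive $\epsilon \in \mdl R_0$, any $\delta \in \MM^+$ satisfies the definition of uniform continuity for $F$ and $\epsilon$. By elementarity, so does some positive $\delta \in \mdl R_0$. Thus $F$ is uniformly continuous in $\mdl R_0$, and the closure of its graph is the graph of a continuous map $\tilde F$ on $[0,1]^d$.

Let $y^0 \in [0,1]^d$ have coordinates in $\mdl R_0$, and choose $y \in (0,1)^d$ with $y - y^0 \in \MM^d$. Then $\tilde F_i(y^0) = 0$ if and only if $F_i(y) \in \MM$. By Lemma~\ref{cubical}, this depends only on the pattern of $y$, which is $\{j : y^0_j = 0\}$. Since the zero set of $\tilde F_i$ is closed, it is a union of faces of the stated form.
\end{proof}

From now on we work in $\mdl R_0$ alone. For bounded nonnegative definable functions on the same set, write $f \sim g$ if the families $(\{f \geq \delta\})_\delta$ and $(\{g \geq \delta\})_\delta$ are interlaced. This equivalence relation is compatible with $\min$, $\max$, and pullback, and equivalent functions have the same zero set. Conversely, continuous functions on a closed bounded set are equivalent if they have the same zero set.

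Call a function on an ordered open simplex \emph{standard} if it is equivalent to a model function.

\begin{rem}\label{chain}
For $d > 0$, the model functions on $(0,1)^d$ are exactly the functions $\min(y_1, \mu)$ and $\max(y_1, \mu)$, where $\mu$ is a model function of $y_2, \ldots, y_d$. Since $\min(y_1, \mu) \leq y_1 \leq \max(y_1, \mu')$, induction shows that they form a chain in the pointwise order. Hence standard functions are closed under $\min$ and $\max$. Also, a standard function is identically zero or everywhere positive.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{monotone}]
Given a monotone family, put $f(x) = \sup(\{0\} \cup \{\delta : x \in S_\delta\})$. Then $S_\delta \sub \{f \geq \delta\} \sub S_{\delta/2}$. So it suffices to find, for bounded nonnegative definable functions $f_1, \ldots, f_m$ on $X$, an ordered triangulation that makes them standard on all open simplices. We use induction on $\dim X$. The case of a finite set is trivial.

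Use Theorem~\ref{resol} to identify $X$ with $|K|$. By its proof, $K$ is a barycentric subdivision. On each open simplex, $f_i$ is equivalent to a function $\min_J \max_{j \in J} y_j$, because their extensions to the closed cube have the same zero set; here $\min \emptyset = 1$ and $\max \emptyset = 0$. By Remark~\ref{chain}, it is enough to find an ordered triangulation $g^\sharp : |K^\sharp| \fun |K|$ such that
\begin{quote}
$(*)$ each open simplex of $K^\sharp$ is mapped into an open simplex of $K$, and the cubical coordinates of the latter pull back to standard functions.
\end{quote}

Call a vertex of $K$ \emph{old} if it was a vertex before the subdivision. A simplex of $K$ has at most one old vertex, which is then its first vertex. The simplices with no old vertex form a subcomplex $L$ with $\dim L < \dim K$, and $L$ contains the link $L_v$ of each old vertex $v$.

For each open simplex $\tau^\circ$ of $L$ and each of its cubical coordinates $y$, consider the functions $1$, $y$, and $\max(0, y - \frac12)$ on $\tau^\circ$, extended by $0$ to $|L|$; if $\tau$ is a vertex, we take only the function $1$. By the inductive hypothesis, some ordered triangulation $g : |L'| \fun |L|$ makes all of them standard. By the last sentence of Remark~\ref{chain}, $g$ maps each open simplex of $L'$ into a single $\tau^\circ$, and on it each $y \circ g$ is everywhere at most $\frac12$ or everywhere greater than $\frac12$. In particular, $g^{-1}(|L_v|)$ is a subcomplex $L'_v$. Let $K^\sharp$ be obtained from $L'$ by attaching, for each old vertex $v$, the cone over $L'_v$ with apex $v$. The old vertices come first in its order.

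For $0 < r \leq 1$, the function
\[
\gamma_r(y) = r y + 2(1 - r) \max(0, y - \tfrac12)
\]
is an increasing homeomorphism of $[0,1]$, and $\gamma_1$ is the identity. Let $\Gamma_r$ be the bijection of $|L|$ that applies $\gamma_r$ to all the cubical coordinates of each open simplex.

We check that $\Gamma_r(u)$ is continuous in $(r, u)$. The formulas $x_i = y_1 \cdots y_i$ map the closed cube continuously onto a given closed simplex of $L$. The image of $y$ lies in some open face, and its cubical coordinates there are obtained from $y$ by deleting the entries equal to $1$ and all entries from the first $0$ onward. So, on the whole closed simplex, $\Gamma_r$ is induced by the coordinatewise action of $\gamma_r$ on the closed cube. Continuity for $r$ in any interval $[r_0, 1]$, with $r_0 > 0$, now follows from Remark~\ref{tools}(1).

Let $g^\sharp$ agree with $g$ on $|L'|$, fix the old vertices, and be given on the cones by
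\[
g^\sharp\big((1 - r)v + ru\big) = (1 - r)v + r\,\Gamma_r(g(u)), \qquad 0 < r \leq 1, \quad u \in |L'_v|.
\]
This is a continuous bijection between closed bounded sets, hence a triangulation.

Condition $(*)$ is clear for the simplices of $L'$ and for the old vertices. Any other open simplex of $K^\sharp$ consists of the points $(1-r)v + ru$, where $0 < r < 1$ and $u$ ranges over an open simplex of $L'_v$, which $g$ maps into some $\tau^\circ$. Its cubical coordinates are $r$ followed by those of $u$. Its image lies in the open simplex of $K$ spanned by $v$ and $\tau$, whose cubical coordinates pull back to $r$ and the functions $\gamma_r(y(g(u)))$, with $y$ a cubical coordinate of $\tau^\circ$. The function $r$ is a model function. For the others, write $z = y \circ g$.

\textbf{Case (1)}: $z \leq \frac12$ everywhere. Then $\gamma_r(z) = rz \sim \min(r, z)$, and $z$ is a standard function of $u$.

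\textbf{Case (2)}: $z > \frac12$ everywhere. Then $\gamma_r(z) = \frac r2 + (2 - r)(z - \frac12) \sim \max(r, z - \frac12)$, and $z - \frac12$ is a standard function of $u$.

In both cases $\gamma_r(z)$ is standard, by the first sentence of Remark~\ref{chain}. This proves $(*)$.
\end{proof}

\end{document}
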